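\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bI}{\mathbf I}
\newcommand{\fm}{\mathfrak m}
\begin{document}

\title{\textbf{Integrability and growth of Sobolev norms for a generalized short pulse equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the zero solution of the periodic generalized short pulse equation $u_{xt}=u+au^2u_{xx}+buu_x^2$ is stable in high Sobolev norms exactly in the two known integrable cases, $a/b=1/2$ and $a/b=1$. In every other nonlinear case, and for every $s\ge9$, there are global smooth solutions whose $H^s$ norm is arbitrarily small at first and arbitrarily large later. Hence no conserved quantity, local or nonlocal, controls these norms. We obtain a dichotomy of the same kind when $1+bu_x^2$ is replaced by an arbitrary even analytic function of $u_x$. Both results follow from a classification of the equations $r_{yt}=f(r)$ with $f$ odd and analytic and $f'(0)=1$: the only stable ones are the linear, sine-Gordon and sinh-Gordon equations.
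\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear wave equation
\begin{equation}
u_{xt}=au^2u_{xx}+u\,G(u_x), \label{e1}
\end{equation}
where $a$ is a real constant and $G$ is an even function, real analytic near zero, with $G(0)=1$. For $G=1+bu_x^2$ it becomes the generalized short pulse equation of Sakovich \cite{S},
\begin{equation}
u_{xt}=u+au^2u_{xx}+buu_x^2, \qquad (a,b)\ne(0,0). \label{e2}
\end{equation}
The case $b=2a$ is the short pulse equation (SPE), which arises in the geometry of surfaces \cite{R} and in fiber optics \cite{SW}. The case $b=a$ is the single-cycle pulse equation (SCPE) \cite{S}. Both can be transformed to the sine-Gordon equation \cite{SS,S}, or to the sinh-Gordon equation if $b<0$. For the SPE on the line, this link has been used to prove global existence of small solutions \cite{PS}.

Sakovich transformed every equation \eqref{e2} to a Klein--Gordon equation and applied the Zhiber--Shabat classification \cite{ZS}. He concluded that the SPE and the SCPE are ``most probably'' the only integrable cases, the reservation being that the known list of integrable Klein--Gordon equations might be incomplete. Hone, Novikov and Wang \cite{HNW} later classified an eight-parameter polynomial family containing \eqref{e2}, and Matsuno \cite{M} constructed solutions of their new equations. The classifications \cite{ZS,HNW} concern local higher symmetries. They leave room for nonlocal conserved quantities, and they do not tell whether the solutions of the rejected equations behave any differently.

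We show that they do, and that this difference singles out the integrable cases in the whole class \eqref{e1}.

\begin{theorem}\label{t1}
Consider smooth real solutions of \eqref{e1} that are $2\pi$-periodic in $x$.

(i) Suppose that, for some real constant $\alpha$,
\begin{equation}
G(q)=S\left(1+\frac{2aq^2}{1+S}\right), \qquad S=\sqrt{1+\alpha q^2}. \label{e3}
\end{equation}
Then for every integer $s\ge2$ there are $\delta,C>0$ such that every solution with $\|u(0)\|_{H^s}<\delta$ is global and satisfies $\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}$ for all $t$.

(ii) For every other $G$ there is $s_0$ with the following property. For all real $s\ge s_0$ and all $\delta,K>0$, there are a global solution and a time $T>0$ such that
\begin{equation}
\|u(0)\|_{H^s}<\delta, \qquad \|u(T)\|_{H^s}>K, \qquad \sup_t\|u(t)\|_{H^2}<\delta. \label{e4}
\end{equation}

Equation \eqref{e2} belongs to case (i) if $b=2a$ or $b=a$. Otherwise it belongs to case (ii), with $s_0=9$.
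\end{theorem}

Growth of this type was proved for the cubic Schr\"odinger equation on the two-dimensional torus by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Further growth results concern the Szeg\H{o} and half-wave equations \cite{GG,C}, quasilinear Schr\"odinger equations \cite{MM,CGIS}, and equations on the circle with specially chosen nonlinearities and potentials \cite{G}. We know of no earlier result of this kind for \eqref{e2}.

We follow \cite{CKSTT} in the general plan of approximating a finite resonant model. Our model is a truncation of the dyadic model of turbulence \cite{DN,KP}. The use of some actions as parameters that bring other modes into resonance is familiar from finite-dimensional examples of instability; see \cite{F}. Here pairs of low modes are tuned so that each pair doubles the wave number of a high-frequency signal. The strength of this interaction turns out to measure the deviation from the sine-Gordon nonlinearity.

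In Section~\ref{s2} we extend the transformation of \cite{S} to periodic solutions of \eqref{e1}. In Section~\ref{s3} we state the classification for Klein--Gordon equations, treat the integrable cases and deduce Theorem~\ref{t1}. Sections~\ref{s4} and~\ref{s5} prove the instability of all the other cases, and Section~\ref{s6} lists what remains open.

\section{Transformation}\label{s2}

Define the functions $q(r)$, $D(r)$, $f(r)$ and $V(r)$ near $r=0$ by
\begin{equation}
q'=G(q), \qquad D'=-2aqD, \qquad V'=f=qD, \label{e5}
\end{equation}
with $q(0)=V(0)=0$ and $D(0)=1$. Then $f$ is odd and analytic, $f'(0)=1$, and $D=1-2aV$. Let $r(y,t)$ be a small solution of the Klein--Gordon equation
\begin{equation}
r_{yt}=f(r), \label{e6}
\end{equation}
and put
\begin{equation}
u(x,t)=r_t(y,t), \qquad x_y=D(r), \qquad x_t=-ar_t^2. \label{e7}
\end{equation}
The equations for $x$ are compatible because $D'=-2af$. We have $u_x=f/D=q(r)$, and the time derivative at fixed $y$ is $\partial_t-au^2\partial_x$. Applying it to $u_x=q(r)$, we get \eqref{e1}.

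Conversely, let $u$ solve \eqref{e1} with small $u_x$, and define $r$ by $q(r)=u_x$. Then $(\partial_t-au^2\partial_x)r=u$, so the form $dy=(dx+au^2dt)/D(r)$ is closed, and \eqref{e6} and \eqref{e7} follow.

Periodic solutions correspond to periodic solutions, and the ratio of the periods is close to one. The scaling $(x,y,t,u)\mapsto(cx,cy,t/c,cu)$ preserves both equations, so either period can be made equal to $2\pi$.

Let the period in $y$ be $2\pi$, and let $\langle\cdot\rangle$ denote the mean value. Write
\begin{equation}
r=r_0+\rho, \qquad \rho=\sum_{k\ne0}\rho_ke^{iky}, \qquad \|\rho\|_s^2=\sum_{k>0}k^{2s}|\rho_k|^2, \label{e8}
\end{equation}
where $\rho_{-k}=\bar\rho_k$. Equation \eqref{e6} implies $\langle f(r)\rangle=0$. For small $\|\rho\|_1$ this determines $r_0$ as an odd analytic function of $\rho$, of size $O(\|\rho\|_1^3)$. What remains of \eqref{e6} is the Hamiltonian system
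\begin{equation}
\dot\rho=\partial_y^{-1}f(r)=X_H(\rho), \qquad H=\langle V(r_0+\rho)\rangle, \label{e9}
\end{equation}
where
\begin{equation}
(X_F)_k=\frac1{ik}\frac{\partial F}{\partial\rho_{-k}}, \qquad
\{E,F\}=\sum_{k\ne0}\frac1{ik}\frac{\partial E}{\partial\rho_k}\frac{\partial F}{\partial\rho_{-k}}. \label{e10}
\end{equation}
The field $X_H$ is analytic near zero in $H^1$, and it satisfies $\|X_H\|_s\le C_s\|\rho\|_s$ there. The norm $\|\rho\|_1$ is conserved, since $(r_y^2)_t=2V(r)_y$. Thus smooth data that are small in $H^1$ give global smooth solutions.

Differentiating $\langle f(r)\rangle=0$ in time gives $\langle f'(r)u\rangle=0$. Hence $u$ vanishes somewhere at each time, and its mean value is controlled by $u_x$. We can now apply to $u_x=q(r)$ and $x_y=D(r)$ the usual Sobolev estimates for composition with smooth functions and with diffeomorphisms. For the small solutions under consideration and for $s\ge1$, they give
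\begin{equation}
C^{-1}\|\rho(t)\|_s\le\|u(t)\|_{H^{s+1}}\le C\|\rho(t)\|_s. \label{e11}
\end{equation}
The constant depends only on the equation, on $s$, and on an upper bound for either one of the two norms.

\section{Integrability}\label{s3}

Let $f$ be any odd real analytic function with $f'(0)=1$. Put $\lambda=f'''(0)$, and define $f_*$ by
\begin{equation}
f_*''=\lambda f_*, \qquad f_*(0)=0, \qquad f_*'(0)=1. \label{e12}
\end{equation}
For $f=f_*$, equation \eqref{e6} is the sine-Gordon, linear or sinh-Gordon equation, according to the sign of $\lambda$. If $f\ne f_*$, there are an integer $n\ge0$ and a number $\mu\ne0$ such that
\begin{equation}
f=f_*+\mu r^{2n+5}+O(r^{2n+7}). \label{e13}
\end{equation}

\begin{theorem}\label{t2}
(i) If $f=f_*$ and $s\ge1$ is an integer, then smooth solutions of \eqref{e9} with sufficiently small $\|\rho(0)\|_s$ satisfy $\|\rho(t)\|_s\le2\|\rho(0)\|_s$ for all $t$.

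(ii) If \eqref{e13} holds and $s\ge8+5n$, then for all $\delta,K>0$ there is a global smooth solution with $\|\rho(0)\|_s<\delta$ and $\|\rho(T)\|_s>K$ for some $T>0$.
\end{theorem}

Part (i) is a consequence of the classical conservation laws of the sine-Gordon equation \cite{SK,L}, which also cover the sinh-Gordon equation through $r\mapsto ir$. For every integer $s\ge1$ they give a conserved quantity $\langle(\partial_y^sr)^2+U_s\rangle$. Here $U_s$ is a polynomial in $r_y,\dots,\partial_y^{s-1}r$ whose terms have even degree at least four, and $U_s=0$ in the linear case. This quantity equals $2\|\rho\|_s^2+O(\|\rho\|_s^4)$, and (i) follows by continuity in $t$. We shall need the case $s=2$ explicitly: for any $f$,
\begin{equation}
Q=\Bigl\langle r_{yy}^2+\frac\lambda4r_y^4\Bigr\rangle, \qquad \dot Q=\bigl\langle(\lambda f-f'')r_y^3\bigr\rangle. \label{e14}
\end{equation}

Let us find the functions $G$ for which \eqref{e5} gives $f=f_*$. In this case $f'=1+\lambda V$ and $f^2=2V+\lambda V^2$. From $q=f/D$ and $D=1-2aV$ we obtain
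\begin{equation}
q'=\frac SD, \qquad S=\frac{1+(\lambda+2a)V}{D}, \qquad S^2=1+(\lambda+4a)q^2, \label{e15}
\end{equation}
and also $q^2/(1+S)=V/D$. Therefore $G$ is given by \eqref{e3} with $\alpha=\lambda+4a$. Conversely, for this $G$ the same formulas provide the unique solution of \eqref{e5}, so $f=f_*$.

For $G=1+bq^2$, two differentiations of $f=qD$ give
\begin{equation}
f''=2(b-3a)f+2(b-a)(b-2a)q^2f. \label{e16}
\end{equation}
Thus $f=f_*$ for the SPE and the SCPE. In all the other cases, \eqref{e13} holds with $n=0$ and $\mu=(b-a)(b-2a)/10$. In view of \eqref{e11} and the conservation of $\|\rho\|_1$, Theorem~\ref{t1} follows from Theorem~\ref{t2}, with $s_0=9+5n$.

Theorem~\ref{t1} restricts conserved quantities of every kind. In case (ii), let $s\ge s_0$, and let $E(u)$ be conserved by smooth solutions while they stay in a ball of $H^s$ about zero. The values of $E$ may lie in any metric space, so $E$ may be a whole sequence of actions or spectral data. Assume only that $E$ is continuous at zero in $H^s$. The solutions \eqref{e4} start arbitrarily close to zero and reach every smaller sphere. So $E$ takes values arbitrarily close to $E(0)$ on each of these spheres, and it cannot control the $H^s$ norm.

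It remains to prove Theorem~\ref{t2}(ii).

\section{Resonances}\label{s4}

Assume \eqref{e13}, and write $f=r+f_dr^{2d+1}+\dotsb$ with $f_d\ne0$. Thus $d=1$ if $\lambda\ne0$, and $d=n+2$ if $\lambda=0$. Fix $s\ge8+5n$, $\delta\in(0,1)$, an integer $J\ge1$, and an even integer $M\ge12ds$. We shall find a solution with
\begin{equation}
\|\rho(0)\|_s\le3\delta, \qquad \|\rho(T)\|_s\ge\tfrac14\,2^{J(s-1)}\delta. \label{e17}
\end{equation}
This suffices, because $\delta$ and $J$ are arbitrary.

\subsection*{Normal form}

A \emph{monomial} is a product $\fm=\rho_{k_1}\dotsm\rho_{k_l}$ with $l$ even and $k_1+\dots+k_l=0$. Its linear frequency is $\omega(\fm)=\sum1/k_i$. An \emph{action monomial} is a product of factors $|\rho_k|^2$. A \emph{polynomial} is a real-valued, possibly infinite, sum of monomials of bounded degree with bounded coefficients.

The bracket of two polynomials is a polynomial. Indeed, a given monomial splits into two parts in a bounded number of ways, and each splitting fixes the index $k$ in \eqref{e10}. The Taylor terms of $H$ are polynomials, being combinations of products of the moments $\langle\rho^j\rangle$. The first one is $H_2=\sum_{k>0}|\rho_k|^2$.

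Write $\|\cdot\|=\|\cdot\|_{1/2}$. H\"older's inequality and the embedding $H^{1/2}\subset L^l$ give
\begin{equation}
\sum_{k_1+\dots+k_l=0}\bigl|\rho^{(1)}_{k_1}\dotsm\rho^{(l)}_{k_l}\bigr|\le C_l\,\|\rho^{(1)}\|\dotsm\|\rho^{(l)}\|. \label{e18}
\end{equation}
By duality, the field $X_F$ of a homogeneous polynomial of degree $l$ comes from an $(l-1)$-linear map bounded in this norm. The usual product estimate also gives $\|X_F\|_{s'}\le C\|\rho\|_1^{l-2}\|\rho\|_{s'}$ for all $s'\ge1$. The next lemma is a standard Birkhoff normal form; compare \cite{BG}.

\begin{lemma}\label{l1}
For every $\theta>0$ there is an analytic change of variables $\Phi$ near zero in $H^1$ that takes \eqref{e9} to
\begin{equation}
\dot\rho=X_{\cH}(\rho)+\mathcal E(\rho), \qquad \|\mathcal E(\rho)\|_1\le C\|\rho\|_1^M. \label{e19}
\end{equation}
Here $\cH=H_2+\dotsb$ is a polynomial of degree at most $M$, and all its monomials have $|\omega|<\theta$. For small $\|\rho\|_1$, the map $\Phi$ preserves smoothness and changes $\|\rho\|_1$ and $\|\rho\|_s$ by at most a factor of two.
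\end{lemma}

\begin{proof}
We have $\{H_2,\fm\}=i\omega(\fm)\fm$. For $l=4,6,\dots,M$ in turn, let $\sum h_\fm\fm$ consist of the terms of degree $l$ with $|\omega|\ge\theta$ in the current Hamiltonian. Then $\chi_l=\sum ih_\fm\fm/\omega(\fm)$ is a polynomial. Its time-one flow replaces $H$ by the Lie series $H+\{H,\chi_l\}+\dotsb$. This cancels the chosen terms and leaves the other terms of degree at most $l$ unchanged. The final vector field is analytic in $H^1$, which gives the bound on $\mathcal E$. The last assertion follows from the product estimate and Gronwall's inequality.
\end{proof}

\subsection*{Pump modes}

We shall choose distinct primes $p_1,\dots,p_J$ and call $\pm2p_j$ the \emph{strong} and $\pm p_j$ the \emph{weak pump} indices. All other indices are \emph{free}. The pump actions are
\begin{equation}
I_j=|\rho_{2p_j}|^2, \qquad I_j'=|\rho_{p_j}|^2, \qquad \bI=(I,I'). \label{e20}
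\end{equation}
Put $\kappa_j=p_j\operatorname{sgn}f_d$ and $\Theta_j=\rho_{2\kappa_j}^2\rho_{-\kappa_j}$. The indices of $\Theta_j$ add up to $3\kappa_j$, and their reciprocals add up to zero.

A monomial is \emph{slow} if the product of its pump factors is a product of pump actions and of factors $\Theta_j$, $\bar\Theta_j$. We always absorb pairs $\Theta_j\bar\Theta_j$ into the actions. The \emph{order} of a slow monomial is the number of the remaining factors $\Theta_j$, $\bar\Theta_j$ plus the number of free factors. It is even.

\begin{lemma}\label{l2}
One can choose the primes, a positive $\theta<1/(2M\max p_j)$ and a number $L$ so that every monomial of degree at most $M$ with $|\omega|<\theta$ has the following properties.

(a) If at most one of its free factors has $|k|<L$, it is slow.

(b) If it has at most one free factor, it is a product of pump actions.

(c) If it has exactly two free factors, it is slow, and the two free indices have opposite signs.
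\end{lemma}

\begin{proof}
Take positive numbers $\hat p_1,\dots,\hat p_J$ that are algebraically independent over $\mathbb Q$. By the prime number theorem, there are primes with $p_j/P\to\hat p_j$ as $P\to\infty$. Consider a product of at most $M$ pump factors. Let $m_j$ and $m_j'$ be the exponents of $\rho_{2p_j}$ and $\rho_{p_j}$ minus those of their conjugates. The sum of the indices and the sum of their reciprocals are
\begin{equation}
k_0=\sum A_jp_j, \qquad \omega_0=\sum\frac{B_j}{2p_j}, \label{e21}
\end{equation}
where $A_j=2m_j+m_j'$ and $B_j=m_j+2m_j'$. Slow products are those with $B=0$. For large $P$, we have $k_0\ne0$ unless $A=0$.

Let $B\ne0$. For large $P$, $|\omega_0|$ is of order $1/P$, and every $p_j$ with $B_j\ne0$ divides the reduced denominator of $\omega_0$. We exclude two kinds of exact resonance.

First, $\omega_0+1/k\ne0$ for all free $k$. Otherwise $k=O(P)$ is divisible by all those primes, so only one $B_j$ is nonzero. Then $k=-2p_j/B_j$ is a pump index.

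Second, if the number of pump factors is even and $P$ is large, there are no free $k,k'$ with
\begin{equation}
k_0+k+k'=0, \qquad \omega_0+\frac1k+\frac1{k'}=0. \label{e22}
\end{equation}
Suppose that solutions exist for arbitrarily large $P$. Since $kk'=k_0/\omega_0=O(P^2)$ and $k+k'=O(P)$, both indices are $O(P)$. Take $j$ with $B_j\ne0$. Then $p_j$ divides one of them, say $k=lp_j$ with $l$ bounded. Along a subsequence, $A$, $B$, $j$ and $l$ are fixed, and $k'$ is a fixed nonzero linear form in the primes. Multiply the second equation by $P$ and pass to the limit. By algebraic independence, it is an identity in $p_1,\dots,p_J$. Comparing poles, we find $k'=l'p_i$ for some $i$ and some integer $l'$.

If $i\ne j$, then $lB_j=-2$ and $k$ is a pump index. If $i=j$, then $m_h=m_h'=0$ for $h\ne j$, and $1/l+1/l'=-B_j/2$ with $|l|,|l'|\ge3$. This forces $B_j=\pm1$ and, up to order, $(l,l')=\mp(3,6)$ or $\mp(4,4)$. As $A_j=-l-l'$, we get $|A_j+B_j|=10$ or $9$. But $A_j+B_j=3(m_j+m_j')$ is divisible by $6$, a contradiction.

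Fix a large $P$. There are finitely many pump products. For each one with $B\ne0$, the number $\omega_0$ is nonzero, and so are the numbers $\omega_0+1/k$ and the numbers $\omega_0+1/k+1/k'$ with $k+k'=-k_0$. They accumulate only at $\omega_0$. Choose $\theta$ so small that all their moduli exceed $2\theta$, and put $L=M/\theta$. This gives (a) and the slowness in (c).

A slow monomial with one free factor, or with two of the same sign, has $|\omega|\ge1/|k_0|>\theta$. A slow monomial with no free factor has $A=B=0$, so it is an action monomial. This proves (b) and (c).
\end{proof}

We use Lemma~\ref{l1} with this $\theta$, and from now on $\rho$ denotes the new variable. Write
\begin{equation}
\cH=h(\bI)+\sum_{k>0\ \mathrm{free}}\Lambda_k(\bI)|\rho_k|^2+\cK, \label{e23}
\end{equation}
where $\cK$ collects the monomials that are not of the displayed forms. By Lemma~\ref{l2}, each monomial of $\cK$ has at least two free factors, and the slow ones have order at least four. For a pump index $k>0$, put $\Lambda_k=\partial h/\partial|\rho_k|^2$. The nonlinear frequencies are
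\begin{equation}
\Omega_k(\bI)=\frac{\Lambda_{|k|}(\bI)}k=\frac{1+O(|\bI|)}k, \qquad \Omega(\rho_{k_1}\dotsm\rho_{k_l})=\sum_i\Omega_{k_i}. \label{e24}
\end{equation}
They are Lipschitz in $\bI$, uniformly in $k$.

\subsection*{Tuning}

Let $N$ be a large integer. The symbols $O$, $o$, $\lesssim$ and $\asymp$ refer to $N\to\infty$, with all previous choices fixed. The \emph{signal} indices $\pm\sigma_j$ and the monomials that will drive the signal are
\begin{equation}
\sigma_0=N, \qquad \sigma_j=2\sigma_{j-1}+3\kappa_j, \qquad \cM_j=\Theta_j\rho_{\sigma_{j-1}}^2\rho_{-\sigma_j}, \label{e25}
\end{equation}
for $1\le j\le J$. Thus $\sigma_j=2^jN+O(1)$. Put
\begin{gather}
\varepsilon=N^{-1/(2d)}, \qquad \gamma=\varepsilon^{2n}, \qquad \beta=\delta N^{1/2-s}, \notag\\
g=\beta N^{13/8}/\gamma, \qquad \eta=\beta^2N^{1/8}, \qquad R=N^{9/8}/\gamma. \label{e26}
\end{gather}
Here $\varepsilon$ will be the size of the strong pumps, $g$ the size of $\Theta_j$, $\beta$ the norm of the signal, and $1/\eta$ the time scale. Since $\gamma\ge N^{-n}$ and $s\ge8+5n$, we have
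\begin{gather}
\eta=\gamma g\beta N^{-3/2}, \qquad N\beta\le g\le N^{-5-4n}, \qquad \varepsilon^M=O(\beta^6), \notag\\
Rg^4\beta/\eta^2=\beta N^{59/8}\gamma^{-5}\le N^{-1/8}. \label{e27}
\end{gather}
In particular, $Rg^4\beta=o(\eta^2)$. As $\eta\le g^2$, also $Rg^2\beta=o(\eta)$.

\begin{lemma}\label{l3}
For large $N$ there are actions $\bI^0$ with $I_j\asymp\varepsilon^2$ and $I_j'=g^2/I_j^2$ at which $\Omega(\cM_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
The first nonlinear term of $h$ is the part of $f_d\langle\rho^{2d+2}\rangle/(2d+2)$ that depends on the pump actions alone. It equals $f_d(2d+1)!\sum_{|\nu|=d+1}\bI^\nu/(\nu!)^2$. Hence
\begin{gather}
\Omega(\Theta_j)=\frac{\Lambda_{2p_j}-\Lambda_{p_j}}{\kappa_j}=-F_j(I)+O\bigl(|I|^{d+1}+|I'|\bigr), \notag\\
F_j(I)=\frac{|f_d|(2d+1)!}{p_j}\sum_{|\nu|=d}\frac{\nu_j}{\nu_j+1}\frac{I^\nu}{(\nu!)^2}. \label{e28}
\end{gather}
Put $I=\varepsilon^2\xi$ and $I_j'=g^2/I_j^2$, with $\xi$ in a fixed cube $[\xi_-,\xi_+]^J$, $\xi_->0$. By \eqref{e27}, $N|I'|=o(\gamma)$. So, uniformly on the cube,
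\begin{equation}
N\Omega(\cM_j)=3\cdot2^{-j}-F_j(\xi)+o(1). \label{e29}
\end{equation}
The polynomial $F_j$ has nonnegative coefficients, contains $\xi_j^d$, and is divisible by $\xi_j$. Take first $\xi_+$ large and then $\xi_-$ small. Then \eqref{e29} is negative on the face $\xi_j=\xi_+$ and positive on the face $\xi_j=\xi_-$. The Poincar\'e--Miranda theorem gives a common zero.
\end{proof}

Frequencies written without $\bI$ are evaluated at $\bI^0$ from now on. By \eqref{e24} and Lemma~\ref{l3},
\begin{equation}
N\Omega(\Theta_j)\to-3\cdot2^{-j}. \label{e30}
\end{equation}

\subsection*{Coupling}

The next lemma shows that the tuned interactions are present in $\cH$, with a strength proportional to $\mu$.

\begin{lemma}\label{l4}
Let $\cM=\Theta_j\rho_{k_1}\rho_{k_2}\rho_{k_3}$ be a monomial with all $|k_i|\asymp N$. Let $\Gamma(\bI)\cM$ be the sum of those terms of $\cH$ that are $\cM$ times a product of pump actions. Then, uniformly in such $\cM$,
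\begin{equation}
\Gamma(\bI^0)=\mu\Pi+O\bigl(N|\Omega(\cM)|\bigr)+o(\gamma), \qquad \Pi\asymp\gamma. \label{e31}
\end{equation}
In particular, the coefficient $\Gamma_j$ of $\cM_j$ satisfies $|\Gamma_j(\bI^0)|\asymp\gamma$.
\end{lemma}

\begin{proof}
Let $\cH^*$ be the normal form for $f_*$, with the same $M$ and $\theta$. The two normalizations agree below degree $2n+6$. So $\cH-\cH^*$ begins with the part of $\mu\langle\rho^{2n+6}\rangle/(2n+6)$ that has $|\omega|<\theta$, and the other terms have degree at least $2n+8$. Let $\Gamma^*$ and $\Omega^*$ be the coefficient and the frequency of $\cM$ for $\cH^*$, evaluated at $I=I^0$, $I'=0$. Since $\omega(\cM)=O(1/N)$, we get
\begin{gather}
\Gamma(\bI^0)=\Gamma^*+\mu\Pi+O\bigl(\varepsilon^2\gamma+|I'|\bigr), \notag\\
\Omega(\cM)=\Omega^*+O\bigl(\varepsilon^4\gamma+|I'|\bigr). \label{e32}
\end{gather}
Here $\Pi$ is a form of degree $n$ in $I^0$ whose coefficients are multinomial coefficients divided by $2n+6$. Thus $\Pi\asymp\gamma$. If $\lambda=0$, then $\Gamma^*=0$ and we are done. Let $\lambda\ne0$, so that $N\varepsilon^2=1$. It suffices to prove
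\begin{equation}
|\Gamma^*|\lesssim N|\Omega^*|+N\varepsilon^{M-4}. \label{e33}
\end{equation}

The quantity $Q$ of \eqref{e14} is conserved for $f_*$. Apply to it the Lie series that produce $\cH^*$, and truncate at degree $M$. The result $\mathcal Q$ satisfies $\{\mathcal Q,\cH^*\}=0$ up to degree $M$. Its coefficients are bounded by a constant times the fourth power of the largest index, because brackets with polynomials preserve this bound.

We collect in $\{\mathcal Q,\cH^*\}$ the terms $I^\nu\cM$, with strong actions only. Each comes from a monomial of $\mathcal Q$ and a monomial $\fm$ of $\cH^*$ such that $\fm/\rho_l$ divides $I^\nu\cM$ for some $l$. By Lemma~\ref{l2}(a), $\fm$ is slow. The only weak factor available for $\fm/\rho_l$ is a single $\rho_{-\kappa_j}$. We distinguish cases by the number of the factors $\rho_{k_i}$ in $\fm/\rho_l$.
\begin{itemize}
\item None. Then $\fm$ is an action monomial by Lemma~\ref{l2}(b).
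\item One. Then $|l|\asymp N$, and the pump part has even degree. It contains no $\Theta$, so $\fm$ is again an action monomial.
\item Two. Then $|l|\asymp N$, and the pump part has odd degree. It is $\Theta_j$ times strong actions, so $\fm=I^{\nu'}\cM$.
\item Three. If $l$ were free, the pump part would be an action monomial. Then $l=3\kappa_j$ and $|\omega(\fm)|>\theta$, which is impossible. So $l$ is a pump index. The pump part has odd degree, at most two weak factors, and index sum $3\kappa_j$. Again $\fm=I^{\nu'}\cM$.
\end{itemize}
In all cases, one of the two monomials is an action monomial, and the other is $\cM$ times strong actions. Define $\Gamma^Q$ and $\Omega^Q$ from $\mathcal Q$ as $\Gamma^*$ and $\Omega^*$ were defined from $\cH^*$. The vanishing of the bracket then gives
\begin{equation}
\Gamma^*\Omega^Q=\Gamma^Q\Omega^*+O(N^4\varepsilon^{M-4}). \label{e34}
\end{equation}
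We have $\Gamma^Q=O(N^4)$. The quadratic part of $\mathcal Q$ is $2\sum_{k>0}k^4|\rho_k|^2$, and $k_1+k_2+k_3=O(1)$. Therefore
\[
\Omega^Q=2(k_1^3+k_2^3+k_3^3)+o(N^3)=6k_1k_2k_3+o(N^3).
\]
So $|\Omega^Q|\asymp N^3$, and \eqref{e33} follows.
\end{proof}

\section{Cascade}\label{s5}

Let $z$ be the free part of $\rho$, and write $z=v+w$, where $v$ consists of the signal modes. We first sort the terms of $\cK$, then show that $w$ and the changes of the pump actions are negligible, and finally follow the signal.

\subsection*{Interactions}

By Lemma~\ref{l2}(a), a monomial of $\cK$ with at most one $w$-factor is slow. Suppose that its order is four. All its free factors except possibly the last are signal factors; let $\zeta_1,\zeta_2,\dots$ be the limits of their indices divided by $N$. Each $\zeta_i$ is a power of two, up to sign. The last index is determined by the other factors, so there are finitely many cases.

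If $\sum\zeta_i=0$, the last index is bounded and $N|\Omega|\to\infty$. Otherwise \eqref{e24} and \eqref{e30} give the limit of $N\Omega$ as follows.
\begin{itemize}
\item With two factors $\Theta$, the limit is $\pm3\cdot2^{-j}\pm3\cdot2^{-j'}$. It is nonzero, because the pair $\Theta_j\bar\Theta_j$ is excluded.
\item With one such factor, which we take to be $\Theta_j$ after conjugation, the limit is
\[
-3\cdot2^{-j}+\frac{1+m+m^2}{\zeta_1m(1+m)}, \qquad m=\zeta_2/\zeta_1,
\]
where we may assume that $m$ is an integer. The numbers $1+m$ and $1+m+m^2$ are coprime. So the limit can vanish only if $|1+m|$ is a power of two, that is, $m=1$ or $m=-2$. In both cases it vanishes only for $\zeta_1=2^{j-1}$, and then the monomial is $\cM_j$ times pump actions.
\item With no such factor, the limit is
\[
\frac{(\zeta_1+\zeta_2)(\zeta_2+\zeta_3)(\zeta_3+\zeta_1)}{\zeta_1\zeta_2\zeta_3(\zeta_1+\zeta_2+\zeta_3)}.
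\]
It vanishes only for action monomials with four signal factors.
\end{itemize}
Since $N/R\to0$, for large $N$ we obtain the decomposition
\begin{equation}
\cK=\mathcal C+\mathcal S+\mathcal N+\mathcal W+\mathcal R, \qquad
\mathcal C=2\operatorname{Re}\sum_{j=1}^J\Gamma_j(\bI)\cM_j. \label{e35}
\end{equation}
Here $\mathcal S$ consists of the action monomials whose free part is four signal factors. The term $\mathcal N$ consists of all slow monomials of order four with $|\Omega|\ge1/R$. The term $\mathcal W$ consists of the remaining monomials with at least two $w$-factors. The monomials of the rest, $\mathcal R$, are slow and of order at least six.

A monomial of $\cK$ that is not slow has at least three free factors, and at least two of them have $|k|<L$. If it has exactly three, the third index is bounded too, so all three are $w$-factors.

\subsection*{Estimates}

We choose the initial data for \eqref{e19} as follows. The pump actions equal $\bI^0$, so that $|\Theta_j|=g$. The phases of the weak pumps are such that
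\begin{equation}
\Gamma_j(\bI^0)\Theta_j(0)=ig\,|\Gamma_j(\bI^0)|. \label{e36}
\end{equation}
We put $\rho_{\pm N}(0)=\delta N^{-s}$, and all other free modes are zero. Then $\|\rho(0)\|_s=\delta+o(1)$ and $\|\rho(0)\|_1\lesssim\varepsilon$. By the conservation of the $H^1$ norm in the original variables, the solution is global and $\|\mathcal E\|_1\lesssim\varepsilon^M\lesssim\beta^6$ at all times. This remainder is absorbed by all the error terms below.

Fix $\tau_0>0$, to be chosen independently of $N$. We work on the maximal interval, starting at $t=0$ and contained in $[0,\tau_0/\eta]$, on which
\begin{equation}
\|v\|\le2\beta, \qquad \|w\|\le\eta, \qquad |\bI-\bI^0|\le\beta^2\log N. \label{e37}
\end{equation}
We shall improve all three bounds, which shows that this interval is the whole of $[0,\tau_0/\eta]$.

Under \eqref{e37} we have $|\Theta_j|\lesssim g$, and $|\rho_k|\gtrsim g$ for pump indices. By \eqref{e18}, the sum of the moduli of the terms of $\cK$ is $O(g^2\beta^2)$, and the free part of $X_\cK$ has norm $O(g^2\beta)$. For $\mathcal R$, the corresponding bounds are $O(g^4\beta^2)$ and $O(g^4\beta)$. The product $\rho_{-k}\,\partial\cK/\partial\rho_{-k}$ obeys the same bound as $\cK$. Hence \eqref{e23} gives
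\begin{gather}
|\dot\rho_k+i\Omega_k\rho_k|\lesssim|\rho_k|\,\beta^2\log N \quad\text{for pump indices }k, \notag\\
\|\dot z+i\Omega z\|\lesssim g^2\beta, \label{e38}
\end{gather}
where $(\Omega z)_k=\Omega_kz_k$. Since $\beta^2\log N=o(\eta)$, the pump modes satisfy
\begin{equation}
\rho_k(t)=\rho_k(0)e^{-i\Omega_kt}\bigl(1+o(1)\bigr). \label{e39}
\end{equation}

We remove $\mathcal N=\sum\mathcal N_\fm\fm$ by differentiation by parts, as in \cite{BIT}. Put
\begin{equation}
\chi=\sum\frac{\mathcal N_\fm\fm}{i\Omega(\fm)}, \qquad \tilde z=z+X_\chi, \qquad \tilde\bI=\bI+\{\bI,\chi\}. \label{e40}
\end{equation}
Here and below we keep only the free part of each vector field. The coefficients of $\chi$ are $O(R)$, so
\begin{equation}
\|\tilde z-z\|\lesssim Rg^2\beta=o(\eta), \qquad |\tilde\bI-\bI|\lesssim Rg^2\beta^2=o(\beta^2). \label{e41}
\end{equation}
Differentiate \eqref{e40} in time. The leading parts $-i\Omega_k\rho_k$ of the derivatives $\dot\rho_k$ cancel the contribution of $\mathcal N$ exactly. By \eqref{e38}, the other parts contribute at most $O(g^2)$ times the bounds \eqref{e41}. Thus
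\begin{gather}
\dot{\tilde z}+i\Omega\tilde z=-i\bigl(\Omega(\bI)-\Omega\bigr)z+X_{\mathcal C+\mathcal S+\mathcal W}+O(Rg^4\beta), \label{e42}\\
\dot{\tilde\bI}=\{\bI,\mathcal C+\mathcal W\}+O(Rg^4\beta^2), \label{e43}
\end{gather}
where the errors include $\mathcal R$.

Consider the $w$-component of \eqref{e42}, to which $\mathcal C$ and $\mathcal S$ do not contribute. The monomials of $\mathcal W$ are of three kinds.

First come those with exactly two free factors. By Lemma~\ref{l2}(c), they form a Hermitian form in the modes $w_k$, $k>0$. Together with the term $-i(\Omega(\bI)-\Omega)w$, they contribute $\mathcal A(t)w$, where $\mathcal A$ is skew-adjoint in the norm $\|\cdot\|$ and has operator norm $O(g^2)$. Replacing $\mathcal Aw$ by $\mathcal A\tilde w$ costs $O(Rg^4\beta)$, and $\mathcal A\tilde w$ does not change $\|\tilde w\|$.

Next come the slow monomials of order four with one signal factor and two $w$-factors. Up to conjugation, they make up terms $\Gamma(\bI)\Theta_j\rho_{k_1}\rho_{k_2}\rho_{k_3}$ with $k_1=\pm\sigma_h$ and $|\Omega|<1/R$. We claim that $|k_2|,|k_3|\asymp N$. Indeed, if $k_2/N\to0$ along a sequence, then $|k_3|\asymp N$ and $N|\Omega|\to\infty$. If $|k_2|/N\to\infty$, then $N\Omega\to-3\cdot2^{-j}\pm2^{-h}\ne0$. Lemma~\ref{l4} therefore applies and gives $|\Gamma(\bI)|\lesssim\gamma$. The signal factor is $O(\beta N^{-1/2})$, and \eqref{e10} supplies a factor $O(1/N)$. So these terms contribute $O(\gamma g\beta N^{-3/2}\|w\|)=O(\eta\|w\|)$.

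Every other monomial of $\mathcal W$ has at least three $w$-factors, or at least two signal factors, or one signal factor and at least three factors $\Theta$. Together they contribute
\[
O\bigl((\|w\|+\beta^2+g^3\beta)\|w\|\bigr)=O(\eta\|w\|).
\]
Using \eqref{e27} and \eqref{e41}, we arrive at
\begin{equation}
\frac d{dt}\|\tilde w\|\le C\eta\|\tilde w\|+o(\eta^2), \qquad \|\tilde w(0)\|=o(\eta). \label{e44}
\end{equation}
Gronwall's inequality gives $\|w\|=o(\eta)$, which improves the second bound in \eqref{e37}.

In \eqref{e43}, the contribution of $\mathcal C$ is $O(\gamma g\beta^3N^{-3/2})=O(\eta\beta^2)$. That of $\mathcal W$ is $O(g^2\eta^2+\eta^3)=o(\eta\beta^2)$, and the error term is $o(\eta\beta^2)$ as well. Hence $|\bI-\bI^0|\lesssim\beta^2$, which improves the third bound.

\subsection*{The signal}

In the $v$-component of \eqref{e42}, everything on the right except $X_{\mathcal C}$ is $O(\beta^3\log N+\eta^2)=o(\eta\beta)$. Moreover,
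\begin{equation}
(X_{\mathcal C})_{\sigma_j}=\frac1{i\sigma_j}\Bigl(\Gamma_j\Theta_j\rho_{\sigma_{j-1}}^2+2\,\overline{\Gamma_{j+1}\Theta_{j+1}}\,\bar\rho_{\sigma_j}\rho_{\sigma_{j+1}}\Bigr), \label{e45}
\end{equation}
where the first term is absent for $j=0$ and the second for $j=J$. By Lemma~\ref{l4}, we may let $N$ run along a sequence on which $4^{1-j}|\Gamma_j(\bI^0)|/\gamma\to c_j>0$ for $1\le j\le J$. This sequence does not depend on $\tau_0$. Put $c_0=c_{J+1}=0$ and
\begin{equation}
\tilde z_{\sigma_j}=\delta N^{-s}2^{-j}\phi_j(\tau)e^{-i\Omega_{\sigma_j}t}, \qquad \tau=\eta t. \label{e46}
\end{equation}
The exponentials in \eqref{e45} match because $\Omega(\cM_j)=0$. By \eqref{e36}, \eqref{e39} and \eqref{e41}, the functions $\phi_j$ satisfy, with uniform errors $o(1)$, the dyadic system
\begin{equation}
\frac{d\phi_j}{d\tau}=c_j\phi_{j-1}^2-c_{j+1}\bar\phi_j\phi_{j+1}, \qquad \phi(0)=(1,0,\dots,0). \label{e47}
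\end{equation}
They are bounded by \eqref{e37}, so they differ by $o(1)$ from its exact solution. That solution is real and has $\sum\phi_j^2=1$. Therefore $\|v\|\le\beta(1+o(1))$, which improves the first bound in \eqref{e37}. All the estimates hold up to $T=\tau_0/\eta$.

On the exact solution of \eqref{e47}, the function $\phi_J$ is nondecreasing and bounded. It is therefore constant on the limit set of the orbit, which is an invariant set. On that set the equation for $\phi_J$ gives $\phi_{J-1}=0$, the equation for $\phi_{J-1}$ then gives $\phi_{J-2}=0$, and so on. Hence $\phi_J\to1$, and we can choose $\tau_0$ with $\phi_J(\tau_0)>1/2$. For large $N$ we obtain
\begin{equation}
\|\rho(T)\|_s\ge\sigma_J^s\,|\rho_{\sigma_J}(T)|\ge\tfrac12\,2^{J(s-1)}\delta. \label{e48}
\end{equation}
Returning to the original variables by Lemma~\ref{l1}, we get a global smooth solution that satisfies \eqref{e17}. This completes the proofs of Theorems~\ref{t1} and~\ref{t2}.

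\section{Conclusion}\label{s6}

Among the equations \eqref{e2}, the SPE and the SCPE are the only ones whose small periodic solutions stay small in high Sobolev norms. In the larger class \eqref{e1}, the same is true of the family \eqref{e3}, which contains them for $\alpha=2a$ and $\alpha=0$. These conclusions do not depend on any list of integrable Klein--Gordon equations. They also assume nothing about the form of possible conserved quantities.

The result is dynamical. It excludes conserved quantities that control high norms, but it does not by itself exclude a Lax pair: the Szeg\H{o} equation has a Lax pair together with growing solutions \cite{GG}.

Several questions remain open. Our initial data depend on the prescribed amount of growth, and we have not constructed a single unbounded orbit. The threshold $s_0=9$ for \eqref{e2} comes from \eqref{e27} and has not been optimized, while stability always holds in $H^2$. Finally, we have used the oddness of $f$ throughout. A version of Theorem~\ref{t2} without it would have to account for the Tzitzeica equation.

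\end{document}
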